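\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\begin{document}

\begin{abstract}
Let $\Lambda_K$ be the logarithmic Laplace transform of a convex body $K\subset\R^n$. Berndtsson--Mastrantonis--Rubinstein (2024) proved that $\log\det\nabla^2\Lambda_K+B\Lambda_K$ is convex for $B=n+1$, and based an approach to the slicing problem on the hypothesis that $B$ can be taken independent of $n$. We disprove this hypothesis and show that the optimal $B$ has order $\sqrt n$. This order is attained by the simplex, by the cross-polytope, and on an open dense set of convex bodies. The hypothesis is an upper bound on the Ricci curvature of a K\"ahler metric. We show, more generally, that the largest possible $k$-th Ricci eigenvalue of this metric has order $\sqrt{n/k}$, and that its largest possible scalar curvature is $(6+o(1))n$. As an application, we improve Kobayashi's bound $n+1$ on the Ricci curvature of the Bergman metric to $8\sqrt n+10$ for tubes over convex bodies.
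\end{abstract}

\title{The Laplace transform of a convex body and its Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplace transform, Monge--Amp\`ere measure, Ricci curvature, Bergman metric.}
\subjclass[2020]{52A23, 44A10, 32A25, 32Q15.}
\maketitle

\section{Introduction}

Let $f$ be a log-concave function on $\R^n$ with $0<\int f<\infty$. Its logarithmic Laplace transform
\[
\Lambda_f(y)=\log\int_{\R^n}e^{\langle x,y\rangle}f(x)\,dx
\]
is smooth, with positive definite Hessian, on the interior $D_f$ of the set where it is finite. When $f$ is the indicator function of a convex body $K$, we write $K$ in place of $f$; here $D_K=\R^n$. The Monge--Amp\`ere density $\det\nabla^2\Lambda_K$ has total mass $|K|$, and its value at the origin is the determinant of the covariance matrix of $K$. For this reason, it has been a basic tool in the study of Bourgain's slicing problem; see \cite{Kl06,EK11}.

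\subsection{A convexity hypothesis}
Berndtsson--Mastrantonis--Rubinstein \cite{BMR24} introduced the following condition on a convex body $K$ and a number $B>0$:
\begin{equation}\tag{$\ast_B$}\label{eq:hyp}
\log\det\nabla^2\Lambda_K+B\Lambda_K\quad\text{is convex on }\R^n.
\end{equation}
They state it for the $L^1$-support function $h_{1,K}=\Lambda_K-\log|K|$, and prove the following result.

\begin{theorem}[Berndtsson--Mastrantonis--Rubinstein]\label{th:BMR}
Every convex body $K\subset\R^n$ satisfies \eqref{eq:hyp} with $B=n+1$. If $K$ satisfies \eqref{eq:hyp}, then
\[
\frac{|K|^2}{\det\Cov(K)}\geq\left(\frac{\pi}{2e^2B}\right)^n.
\]
\end{theorem}

They also show that $n+1$ is optimal if the uniform measure on $K$ is replaced by an arbitrary probability measure. Their approach to slicing rests on a conjectural affirmative answer to the following question.

\begin{question}
Is there a constant $B$ such that \eqref{eq:hyp} holds for all convex bodies in all dimensions?
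\end{question}

The slicing problem has since been solved by other means \cite{KL24}. As far as we know, the question itself has remained open, with $n+1$ as the best recorded constant. Let $B(K)$ denote the least real number $B$ for which \eqref{eq:hyp} holds. Let $\Delta_n$ and $\Diamond_n$ denote the $n$-dimensional simplex and cross-polytope. We answer the question in the negative, and find the correct order of growth.

\begin{theorem}\label{th:main}
Let $n\geq4$.
\begin{enumerate}[$(i)$]
\item Every convex body $K\subset\R^n$ satisfies $B(K)\leq8\sqrt n+10$.
\item The simplex satisfies $B(\Delta_n)\geq2\sqrt{(n-2)/3}-16$, and
$\displaystyle\liminf_{n\to\infty}\frac{B(\Delta_n)}{\sqrt n}\geq\sqrt{\frac\pi2}$.
\item The cross-polytope satisfies
$\displaystyle\liminf_{n\to\infty}\frac{B(\Diamond_n)}{\sqrt n}\geq2\sqrt{\frac2\pi}\,\frac{4-\pi}{\pi-2}=1.19\ldots$
\item The convex bodies $K\subset\R^n$ with $B(K)>2\sqrt{(n-3)/3}-17$ form an open dense set in the Hausdorff metric.
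\end{enumerate}
\end{theorem}

\subsection{The Ricci spectrum}
The function $z\mapsto\Lambda_f(\operatorname{Re}z)$ is a K\"ahler potential on the tube $D_f+i\R^n$. The eigenvalues of its Ricci form, relative to the metric, are the eigenvalues
\[
\rho_1(f,y)\geq\dots\geq\rho_n(f,y)\quad\text{of}\quad-\left(\nabla^2\Lambda_f\right)^{-1}\nabla^2\log\det\nabla^2\Lambda_f
\]
at $y=\operatorname{Re}z$. Thus, $B(K)=\sup_y\rho_1(K,y)$. Our next result determines in how many directions, and by how much, the hypothesis can fail.

\begin{theorem}\label{th:spectrum}
Let $1\leq k\leq n$.
\begin{enumerate}[$(i)$]
\item For every log-concave $f$ and every $y\in D_f$,
\[
\rho_k(f,y)\leq10+8\sqrt{n/k}\qquad\text{and}\qquad\rho_{n+1-k}(f,y)\geq2-8\sqrt{n/k}.
\]
\item If $k\leq n-2$ and $y_{n,k}=(n-k-1)(e_1+\dots+e_{k+1})$, then
\[
\rho_k(\Delta_n,y_{n,k})\geq2\sqrt{\frac{n-k-1}{k+2}}-16.
\]
\item With the supremum taken over all convex bodies $K\subset\R^n$ and all $y\in\R^n$,
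\[
\tfrac1{14}\sqrt{n/k}\leq\sup\rho_k(K,y)\leq18\sqrt{n/k}.
\]
\end{enumerate}
\end{theorem}

The hypothesis does hold on average over directions. Let $S(f,y)=\sum_j\rho_j(f,y)$ denote the scalar curvature.

\begin{theorem}\label{th:scalar}
For every log-concave $f$ on $\R^n$ and every $y\in D_f$, we have that $|S(f,y)|\leq6n$. Moreover,
\[
\lim_{n\to\infty}\frac1n\sup_{K\subset\R^n}\,\sup_{y\in\R^n}S(K,y)=6.
\]
\end{theorem}

\subsection{The Bergman metric of a convex tube}
Kobayashi \cite{Ko59} proved that the Ricci curvature of the Bergman metric of a bounded domain in $\C^n$ is less than $n+1$. This theorem gives one of the two proofs in \cite{BMR24} of the first part of Theorem~\ref{th:BMR}. For convex tubes, it can be improved when $n\geq82$.

\begin{corollary}\label{co:bergman}
Let $K\subset\R^n$ be a convex body. The Ricci curvature of the Bergman metric of $\inte K+i\R^n$ lies between $2-8\sqrt n$ and $10+8\sqrt n$. Its scalar curvature lies between $-6n$ and $6n$.
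\end{corollary}

We do not know whether the order $\sqrt n$ is optimal in Corollary~\ref{co:bergman}.

\subsection{Remarks on the proofs and on related work}
\begin{enumerate}[(a)]
\item All our upper bounds are short deductions from the sharp thin-shell inequalities of Chen--Klartag \cite{CK26} and Letwin \cite{Le26}, which are recalled in Theorem~\ref{th:shell}. Our main work is on the lower bounds.
\item Large Ricci curvature comes from a strong negative correlation between the squared norm of an isotropic random vector and the square of one of its coordinates. The same mechanism makes a variance grow under a Gaussian tilt. In that setting, it appears in an example of Klartag given by Bizeul \cite{Bi23}, and in the work of Kook--Vempala \cite[\S6.2]{KV25} and Gao--Ji--Liu \cite{GJL26}. Those papers use specially constructed bodies. We show that the correlation is already present in the simplex, at the critical linear tilt where a fixed face begins to attract the mass.
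\item The failure of \eqref{eq:hyp} cannot be absorbed into an error of size $o(n)$. Given $B$, choose $m$ with $B(\Delta_m)>B$. For $\Delta_m$, the function in \eqref{eq:hyp} violates some midpoint inequality by an amount $\delta>0$. For the product of $\ell$ copies of $\Delta_m$, it violates one by $\ell\delta$, which is proportional to the dimension $\ell m$.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{se:prelim} expresses the Ricci curvature in terms of moments. Section~\ref{se:tools} contains the tools that reduce our examples to one-dimensional integrals. Theorem~\ref{th:spectrum} is proved in Section~\ref{se:spectrum}, and Theorem~\ref{th:main} in Section~\ref{se:main}. Theorem~\ref{th:scalar} and Corollary~\ref{co:bergman} are proved in Section~\ref{se:scalar}.

\section{Preliminaries}\label{se:prelim}

\subsection{Notation}
\begin{enumerate}[(1)]
\item A convex body is a compact convex set with nonempty interior.
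\item $\Delta_n=\{x\in[0,\infty)^n:\sum x_j\leq1\}$ and $\Diamond_n=\{x\in\R^n:\sum|x_j|\leq1\}$.
\item $\|A\|$ is the Hilbert--Schmidt norm of a matrix $A$.
\item $P_E$ is the orthogonal projection onto a subspace $E$, and $\tr_EA=\tr(P_EA)$.
\item A random vector is log-concave if it has a log-concave density. It is isotropic if it has mean zero and identity covariance matrix.
\item $\wt X=\Cov(X)^{-1/2}(X-\E X)$ is the standardization of a random vector or variable $X$.
\item $X_{f,y}$ is a random vector with density proportional to $e^{\langle x,y\rangle}f(x)$. It is log-concave.
\end{enumerate}

\subsection{Curvature and moments}
Given an isotropic log-concave random vector $X$ in $\R^n$, let $M_\theta=\E[\langle\theta,X\rangle X\otimes X]$ for $\theta\in\R^n$. Define a symmetric matrix $R_X$ by
\begin{equation}\label{eq:R}
\langle R_X\theta,\theta\rangle=2|\theta|^2+\|M_\theta\|^2-\Cov\left(\langle\theta,X\rangle^2,|X|^2\right).
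\end{equation}

\begin{lemma}\label{le:moments}
Let $X$ be any isotropic image of $X_{f,y}$ under an invertible affine map. Then $\rho_1(f,y),\dots,\rho_n(f,y)$ are the eigenvalues of $R_X$.
\end{lemma}

\begin{proof}
The function $\Lambda(\eta)=\log\E e^{\langle X,\eta\rangle}$ is obtained from $\Lambda_f$ by an affine change of variable that takes $0$ to $y$, followed by the addition of an affine function. Neither operation changes the $\rho_j$, so we may compute them from $\Lambda$ at the origin. Let $H(t)=\nabla^2\Lambda(t\theta)$. The derivatives of $\Lambda$ at the origin are the cumulants of $X$. Hence,
\[
H(0)=I,\qquad H'(0)=M_\theta,\qquad H''(0)=\E\left[\langle\theta,X\rangle^2X\otimes X\right]-|\theta|^2I-2\,\theta\otimes\theta.
\]
It follows that
\[
(\log\det H)''(0)=\tr H''(0)-\|H'(0)\|^2=\E\left[\langle\theta,X\rangle^2|X|^2\right]-(n+2)|\theta|^2-\|M_\theta\|^2,
\]
which is $-\langle R_X\theta,\theta\rangle$.
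\end{proof}

In particular, $B(K)$ is an affine invariant. Also, the $\rho_j(f,y)$ are continuous functions of the moments of $X_{f,y}$ of order at most four, on the set where the covariance matrix is invertible. If $f(x',x'')=f_1(x')f_2(x'')$, then $\Lambda_f=\Lambda_{f_1}+\Lambda_{f_2}$, so the eigenvalues of $f$ are those of $f_1$ together with those of $f_2$. An isotropic uniform variable has third moment $0$ and fourth moment $9/5$. Therefore,
\begin{equation}\label{eq:cube}
\rho_j\left([-1,1]^n,0\right)=2-\tfrac45=\tfrac65,\qquad1\leq j\leq n.
\end{equation}

\subsection{Thin-shell inequalities}
We use two external results. Part $(i)$ below is \cite[Theorem~1.2]{Le26}; its case $A=I$ is \cite[Theorem~1.1]{CK26}. Part $(ii)$ is \cite[Theorem~1.2]{CK26}.

\begin{theorem}[Chen--Klartag, Letwin]\label{th:shell}
Let $X$ be an isotropic log-concave random vector in $\R^n$. Then,
\begin{enumerate}[$(i)$]
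\item $\Var\langle AX,X\rangle\leq8\|A\|^2$ for every symmetric matrix $A$;
\item $\sum_{i,j,l}\left(\E X_iX_jX_l\right)^2\leq4n$.
\end{enumerate}
\end{theorem}

Let $|\theta|=1$. As noted in \cite{Le26}, part $(i)$ and the Cauchy--Schwarz inequality give that $\|M_\theta\|^2=\Cov(\langle\theta,X\rangle,\langle M_\theta X,X\rangle)\leq\sqrt8\,\|M_\theta\|$. Applying $(i)$ also to the projections onto two subspaces $E$ and $F$, we obtain that
\begin{equation}\label{eq:CS}
\|M_\theta\|^2\leq8\qquad\text{and}\qquad\left|\Cov\left(|P_EX|^2,|P_FX|^2\right)\right|\leq8\sqrt{\dim E\cdot\dim F}.
\end{equation}

\section{Some technical tools}\label{se:tools}

\subsection{A block with a random scale}
Let $\theta_1,\dots,\theta_k$ be an orthonormal basis of a subspace $E$. By \eqref{eq:R},
\begin{equation}\label{eq:trace}
\tr_ER_X=2k+\sum_{j=1}^k\|M_{\theta_j}\|^2-\Cov\left(|P_EX|^2,|X|^2\right).
\end{equation}
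In our examples, most coordinates share one random scale factor, and this factor produces the main term in \eqref{eq:trace}.

\begin{lemma}\label{le:scale}
Let $X=(V,\beta W)\in\R^d\times\R^r$ be isotropic and log-concave, where $\beta$ is a real random variable, and $W$ is isotropic and independent of $(V,\beta)$. Then, for every $k$-dimensional subspace $E\subset\R^d$,
\[
2k-8\sqrt{kd}\leq\tr_ER_X+r\Cov\left(|P_EV|^2,\beta^2\right)\leq10k+8\sqrt{kd}.
\]
\end{lemma}

\begin{proof}
Since $|X|^2=|V|^2+\beta^2|W|^2$ and $\E|W|^2=r$, independence gives that
\[
\Cov\left(|P_EX|^2,|X|^2\right)=\Cov\left(|P_EV|^2,|V|^2\right)+r\Cov\left(|P_EV|^2,\beta^2\right).
\]
Substitute this in \eqref{eq:trace}, and apply \eqref{eq:CS} with $F=\R^d$.
\end{proof}

\subsection{A critically tilted beta distribution}

\begin{lemma}\label{le:beta}
Let $p,r\geq1$, and let $s$ be a random variable with density proportional to $s^{p-1}(1-s)^re^{rs}$ on $(0,1)$. Set
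\[
\kappa_{p,r}=-\frac{r\Cov\left(s^2,(1-s)^2\right)}{\E s^2\;\E(1-s)^2}.
\]
Then,
\[
\kappa_{p,r}\geq2\sqrt{\frac r{p+1}}-6\qquad\text{and}\qquad\lim_{r\to\infty}\frac{\kappa_{2,r}}{\sqrt r}=\sqrt{\frac\pi2}.
\]
\end{lemma}

\begin{proof}
Let $m_j=\E s^j$ and $v=m_2-m_1^2$. We repeatedly use Chebyshev's inequality, which says that two increasing functions of a real random variable have nonnegative covariance. For $j\geq0$,
\[
\frac d{ds}\left(s^{p+j}(1-s)^{r+1}e^{rs}\right)=s^{p+j-1}(1-s)^re^{rs}\left(p+j-(p+j+1)s-rs^2\right).
\]
Integrating over $(0,1)$, we obtain the recurrence
\begin{equation}\label{eq:rec}
rm_{j+2}=(p+j)m_j-(p+j+1)m_{j+1}.
\end{equation}
The cases $j=0,1,2$ of \eqref{eq:rec} give that
\begin{align*}
r(m_3-m_1m_2)&=m_1-m_2-(p+1)v,\\
r(m_4-m_2^2)&=2m_2-2m_3-(p+1)(m_3-m_1m_2).
\end{align*}
Since $m_3\geq m_1m_2$, the second identity shows that $0\leq r(m_4-m_2^2)\leq2m_2$.

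Next, we need the inequality
\begin{equation}\label{eq:borell}
p\,m_2\leq(p+1)m_1^2,\qquad\text{that is,}\qquad(p+1)v\leq m_2.
\end{equation}
This is a case of a classical moment inequality \cite{Bo73}, and it has a short proof. Write $(1-s)^re^{rs}=e^{-\psi(s)}$, where $\psi'(s)=rs/(1-s)$ is increasing. Integration by parts gives that $\E[s\psi']=p$ and $\E[s^2\psi']=(p+1)m_1$. Chebyshev's inequality, for the law of $s$ weighted by $s$, gives that $\E[s^2\psi']\,m_1\geq\E[s\psi']\,m_2$. This is \eqref{eq:borell}.

Now, let
\[
N=-r\Cov\left(s^2,(1-s)^2\right)=2r(m_3-m_1m_2)-r(m_4-m_2^2).
\]
Then $N\geq0$ by Chebyshev's inequality, and the estimates above show that
\begin{equation}\label{eq:N}
2m_1-6m_2\leq N\leq2m_1.
\end{equation}
Since $\E(1-s)^2\leq1$, we have that $\kappa_{p,r}\geq N/m_2\geq2m_1/m_2-6$. By \eqref{eq:rec}, $rm_2\leq p$. Combining this with \eqref{eq:borell}, we get
\[
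\frac{m_1^2}{m_2^2}\geq\frac p{(p+1)m_2}\geq\frac r{p+1}.
\]
This proves the first claim.

For the second claim, we use Laplace's method. Let $p=2$. The density of $\tau=\sqrt r\,s$ is proportional to
\[
\tau\left(1-\tau/\sqrt r\right)^re^{\sqrt r\,\tau},\qquad0<\tau<\sqrt r.
\]
This function is at most $\tau e^{-\tau^2/2}$, and converges to it pointwise. By dominated convergence, $\sqrt r\,m_1\to\sqrt{\pi/2}$, $rm_2\to2$ and $\E(1-s)^2\to1$. The claim now follows from \eqref{eq:N}.
\end{proof}

\subsection{Passing to a facet}

\begin{lemma}\label{le:facet}
Let $P\subset\R^n$, $n\geq2$, be a convex polytope with nonempty interior. Let $F$ be a facet of $P$, viewed as a convex body in its affine hull. Then $B(P)\geq B(F)$.
\end{lemma}

\begin{proof}
By affine invariance, we may assume that $P\subset\{x_n\geq0\}$ and $F=P\cap\{x_n=0\}$. Fix $y'\in\R^{n-1}$. For $\lambda>0$, write $X_{P,(y',-\lambda)}=(X',X_n)$. The density of $(X',\lambda X_n)$ is proportional to
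\[
e^{\langle x',y'\rangle-u}\,\mathbf 1_P(x',u/\lambda),\qquad x'\in\R^{n-1},\ u>0.
\]
As $\lambda\to\infty$, the indicator tends to $\mathbf 1_F(x')$ whenever $x'$ is not on the relative boundary of $F$. Since $P$ is bounded, dominated convergence shows that all moments converge to those of the product density proportional to $e^{\langle x',y'\rangle}\mathbf 1_F(x')\,e^{-u}$. By the remarks following Lemma~\ref{le:moments},
\[
\lim_{\lambda\to\infty}\rho_1\left(P,(y',-\lambda)\right)\geq\rho_1(F,y').
\]
It remains to take the supremum over $y'$.
\end{proof}

\section{Proof of Theorem~\ref{th:spectrum}}\label{se:spectrum}

The first claim follows from \eqref{eq:trace}. For the second claim, we write the simplex as the join of two faces. Symmetry makes the directions along one face an eigenspace, and the tools of Section~\ref{se:tools} estimate its eigenvalue.

\subsection{Proof of Theorem~\ref{th:spectrum} $(i)$}
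Let $X$ be the standardization of $X_{f,y}$. By \eqref{eq:trace} and \eqref{eq:CS}, every $k$-dimensional subspace $E$ satisfies
\[
2k-8\sqrt{kn}\leq\tr_ER_X\leq10k+8\sqrt{kn}.
\]
If $E$ is spanned by eigenvectors for $\rho_1,\dots,\rho_k$, then $\tr_ER_X\geq k\rho_k$. If $E$ is spanned by eigenvectors for $\rho_{n+1-k},\dots,\rho_n$, then $\tr_ER_X\leq k\rho_{n+1-k}$. Both inequalities follow.

\subsection{Proof of Theorem~\ref{th:spectrum} $(ii)$}
Let $p=k+1$ and $r=n-k-1\geq1$. Let $Z=(Z_1,\dots,Z_{n+1})$ be the barycentric coordinates of $X_{\Delta_n,y_{n,k}}$, where $Z_{n+1}=1-\sum_{j\leq n}Z_j$. Set $s=Z_1+\dots+Z_p$. The density of $Z$ with respect to the uniform measure is proportional to $e^{rs}$. Write
\[
Z=\left(sD,(1-s)D'\right),
\]
where $D\in\R^p$ and $D'\in\R^{r+1}$ are probability vectors. The Jacobian of this parametrization is a constant multiple of $s^{p-1}(1-s)^r$. Hence, $s$, $D$ and $D'$ are independent, $D$ and $D'$ are uniformly distributed, and $s$ is distributed as in Lemma~\ref{le:beta}.

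Let $E\subset\R^p$ and $E'\subset\R^{r+1}$ be the hyperplanes of vectors with coordinate sum zero. They have dimensions $k$ and $r$. By permutation symmetry, $P_ED$ and $P_{E'}D'$ are positive multiples of isotropic random vectors $U\in E$ and $W\in E'$. The map
\[
Z\mapsto\left(P_E(Z_1,\dots,Z_p),\ s,\ P_{E'}(Z_{p+1},\dots,Z_{n+1})\right)=\left(sP_ED,\ s,\ (1-s)P_{E'}D'\right)
\]
is an affine bijection from $\{\sum Z_j=1\}$ onto $E\times\R\times E'$. Its three components are uncorrelated, since $U$, $W$ and $s$ are independent, and $U$ and $W$ are centered. Therefore,
\[
X=(\alpha U,\ \wt s,\ \beta W),\qquad\text{where}\quad\alpha=\frac s{\sqrt{\E s^2}},\quad\beta=\frac{1-s}{\sqrt{\E(1-s)^2}},
\]
is an isotropic affine image of $X_{\Delta_n,y_{n,k}}$.

The symmetric group on $p$ letters acts orthogonally on $E\times\R\times E'$ by permuting the coordinates in $E$. This action preserves the law of $X$, so it commutes with $R_X$. Its space of fixed vectors is $\R\times E'$. Thus, the symmetric operator $R_X$ preserves $\R\times E'$ and its orthogonal complement $E$. The action on $E$ is irreducible, so $R_X$ acts on $E$ as a scalar $\varrho$. By Lemma~\ref{le:moments}, $\rho_k(\Delta_n,y_{n,k})\geq\varrho$.

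We now apply Lemma~\ref{le:scale} with $V=(\alpha U,\wt s\,)$ and $d=k+1$. Here $\tr_ER_X=k\varrho$, $8\sqrt{kd}\leq12k$, and
\[
r\Cov\left(\alpha^2|U|^2,\beta^2\right)=kr\Cov\left(\alpha^2,\beta^2\right)=-k\,\kappa_{p,r}.
\]
Dividing by $k$, we obtain that
\begin{equation}\label{eq:simplex}
\rho_k(\Delta_n,y_{n,k})\geq\varrho\geq\kappa_{k+1,\,n-k-1}-10.
\end{equation}
The claim follows from the first part of Lemma~\ref{le:beta}.

\subsection{Proof of Theorem~\ref{th:spectrum} $(iii)$}
The upper bound follows from $(i)$. For the lower bound, let $x=n/k$. If $x\leq256$, then $6/5\geq\sqrt x/14$, and we use \eqref{eq:cube}. If $x>256$, then $k\leq n-2$, and
\[
\frac{n-k-1}{k+2}\geq\frac{x-2}3\geq0.33\,x.
\]
Since $16<\sqrt x$, part $(ii)$ gives that $\rho_k(\Delta_n,y_{n,k})\geq(2\sqrt{0.33}-1)\sqrt x\geq\sqrt x/14$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{se:main}

The first two claims come from the case $k=1$ of the previous section. The cross-polytope is treated by tilting it towards a vertex, and generic bodies by approximating them with simplicial polytopes.

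\subsection{Proofs of Theorem~\ref{th:main} $(i)$ and $(ii)$}
Recall that $B(K)=\sup_y\rho_1(K,y)$. Claim $(i)$ and the first inequality in $(ii)$ follow from Theorem~\ref{th:spectrum} with $k=1$. By \eqref{eq:simplex}, $B(\Delta_n)\geq\kappa_{2,n-2}-10$. The second inequality in $(ii)$ now follows from the limit in Lemma~\ref{le:beta}.

\subsection{Proof of Theorem~\ref{th:main} $(iii)$}
Let $r=n-1$. Then $X_{\Diamond_n,re_1}=(t,(1-|t|)W_0)$, where $W_0$ is uniform on $\Diamond_r$, and $t$ is independent of $W_0$, with density proportional to $(1-|t|)^re^{rt}$ on $(-1,1)$. By symmetry, $W_0$ is a positive multiple of an isotropic vector $W$. Thus,
\[
X=(\wt t,\ \beta W),\qquad\text{where}\quad\beta=\frac{1-|t|}{\sqrt{\E(1-|t|)^2}},
\]
is an isotropic affine image of $X_{\Diamond_n,re_1}$. Set $\tau=\sqrt r\,t$, so that $\wt\tau=\wt t$. By Lemma~\ref{le:scale} with $k=d=1$,
\begin{equation}\label{eq:cross}
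B(\Diamond_n)\geq-r\Cov\left(\wt t^{\,2},\beta^2\right)-6=\frac{2\sqrt r\Cov(\wt\tau^2,|\tau|)-\Cov(\wt\tau^2,\tau^2)}{\E(1-|t|)^2}-6.
\end{equation}
The density of $\tau$ is proportional to $(1-|\tau|/\sqrt r)^re^{\sqrt r\,\tau}$ on $(-\sqrt r,\sqrt r)$. This function is at most $e^{-\tau^2/2}$. As $r\to\infty$, it tends to $e^{-\tau^2/2}$ for $\tau>0$, and to $0$ for $\tau<0$. Let $G$ be the absolute value of a standard Gaussian variable. By dominated convergence, $\E(1-|t|)^2\to1$, the quantity $\Cov(\wt\tau^2,\tau^2)$ stays bounded, and
\[
\Cov\left(\wt\tau^2,|\tau|\right)\longrightarrow\frac{\E(G-\E G)^3}{\Var G}=\sqrt{\frac2\pi}\,\frac{4-\pi}{\pi-2}.
\]
Here, we used that $\E G=\sqrt{2/\pi}$, $\E G^2=1$ and $\E G^3=2\sqrt{2/\pi}$. The claim follows from \eqref{eq:cross}.

\subsection{Proof of Theorem~\ref{th:main} $(iv)$}
For fixed $y$, the moments of $X_{K,y}$ depend continuously on $K$ in the Hausdorff metric. Hence, so does $\rho_1(K,y)$. It follows that $B(K)$ is lower semicontinuous, and the set in question is open. By Lemma~\ref{le:facet}, affine invariance and Theorem~\ref{th:spectrum} $(ii)$, every simplicial polytope $P\subset\R^n$ satisfies
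\[
B(P)\geq B(\Delta_{n-1})\geq2\sqrt{(n-3)/3}-16.
\]
Simplicial polytopes are dense among convex bodies, since the convex hull of a finite set in general position is simplicial. \qed

\section{Proofs of Theorem~\ref{th:scalar} and Corollary~\ref{co:bergman}}\label{se:scalar}

\subsection{Proof of Theorem~\ref{th:scalar}}
Let $X=X_{f,y}$. By \eqref{eq:trace} with $E=\R^n$,
\begin{equation}\label{eq:scalar}
S(f,y)=2n+\sum_{i,j,l}\left(\E\wt X_i\wt X_j\wt X_l\right)^2-\Var|\wt X|^2.
\end{equation}
Theorem~\ref{th:shell} now gives that $|S(f,y)|\leq6n$.

For sharpness, we start with a product of exponential variables, which maximizes the sum in \eqref{eq:scalar}. Conditioning it on a ball removes most of the variance term and barely changes that sum. Fix $b>0$, and for $n>b^2$, let
\[
K_n=\left\{x\in[-1,\infty)^n:|x|^2\leq n-b\sqrt n\right\},\qquad y=(-1,\dots,-1),\qquad X=X_{K_n,y}.
\]
Let $Y_1,\dots,Y_n$ be independent, with density $e^{-1-x}$ on $[-1,\infty)$. Then $\E Y_j=0$, $\E Y_j^2=1$, $\E Y_j^3=2$ and $\Var Y_j^2=8$. Define
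\[
Q(x)=\frac{|x|^2-n}{\sqrt n}\qquad\text{and}\qquad L(x)=\langle x,e\rangle,\quad\text{where }e=\frac{(1,\dots,1)}{\sqrt n}.
\]
The law of $X$ is that of $Y$ conditioned on $\{Q(Y)\leq-b\}$. By the central limit theorem, $Q(Y)$ converges in law to a centered Gaussian variable $\gamma$ of variance $8$. Hence, there is a constant $C_b$ such that, for all large $n$,
\begin{equation}\label{eq:dom}
\E g(X)\leq C_b\,\E g(Y)\qquad\text{for all measurable }g\geq0.
\end{equation}
In particular, the fourth moments of $Q=Q(X)$, $L=L(X)$ and $X_1$ are bounded as $n\to\infty$. By Theorem~\ref{th:shell} $(i)$ in dimension one, we also have that $\E\wt L^4\leq9$.

By permutation symmetry, $X-Le$ is centered and uncorrelated with $L$, and its covariance matrix is $aP_{e^\perp}$ for some $a>0$. Since $(n-1)a=n+\sqrt n\,\E Q-\E L^2$, we have that $a\to1$. Moreover,
\[
\wt X=a^{-1/2}(X-Le)+\wt Le,\qquad|\wt X|^2=a^{-1}\left(n+\sqrt n\,Q-L^2\right)+\wt L^2.
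\]
The fourth moment bounds therefore give that
\begin{equation}\label{eq:var}
\lim_{n\to\infty}\frac1n\Var|\wt X|^2=\lim_{n\to\infty}\Var Q=\Var(\gamma\mid\gamma\leq-b)\leq\frac{128}{b^2}.
\end{equation}
To see the last inequality, note that the conditional density of $-b-\gamma$ is proportional to $e^{-bu/8-u^2/16}$ on $(0,\infty)$. This variable is thus stochastically dominated by an exponential variable of mean $8/b$.

Next, $\wt X_1-a^{-1/2}X_1=(\wt L-a^{-1/2}L)/\sqrt n$ tends to zero in $L^4$. By symmetry and \eqref{eq:dom},
\[
\left|\E X_1^3-2\right|\leq\E\Big|\frac1n\sum_jX_j^3-2\Big|\leq C_b\,\E\Big|\frac1n\sum_jY_j^3-2\Big|\longrightarrow0.
\]
Hence, $\E\wt X_1^3\to2$. Keeping only the terms $i=j=l$ in \eqref{eq:scalar}, and using \eqref{eq:var}, we obtain that
\[
\liminf_{n\to\infty}\frac{S(K_n,y)}n\geq2+4-\frac{128}{b^2}.
\]
Since $b$ is arbitrary, the proof is complete. \qed

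\subsection{Proof of Corollary~\ref{co:bergman}}
After a translation, we may assume that $0\in\inte K$. By the formula of Rothaus, Kor\'anyi and Hsin (see \cite[\S1.1]{BMR24}), the Bergman kernel of $\inte K+i\R^n$ is given on the diagonal by
\[
\mathcal K(z,z)=\frac1{(4\pi)^n}\int_{\R^n}e^{\langle\operatorname{Re}z,\,y\rangle-\Lambda_K(y)}\,dy.
\]
The function $f=e^{-\Lambda_K}$ is log-concave. By this formula, it is integrable, and $\inte K\subset D_f$. Thus, the potential $\log\mathcal K(z,z)$ of the Bergman metric differs from $\Lambda_f(\operatorname{Re}z)$ by a constant. The Ricci eigenvalues of the Bergman metric are therefore the numbers $\rho_j(f,\operatorname{Re}z)$. The corollary follows from Theorem~\ref{th:spectrum} $(i)$ with $k=1$, and from Theorem~\ref{th:scalar}. \qed

\begin{thebibliography}{99}

\bibitem{BMR24} B.~Berndtsson, V.~Mastrantonis and Y.~A.~Rubinstein, \emph{$L^p$-polarity, Mahler volumes, and the isotropic constant}, Anal. PDE \textbf{17} (2024), 2179--2245.

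\bibitem{Bi23} P.~Bizeul, \emph{On the log-Sobolev constant of log-concave vectors}, arXiv:2306.12997.

\bibitem{Bo73} C.~Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann. \textbf{205} (1973), 323--331.

\bibitem{CK26} Y.~Chen and B.~Klartag, \emph{Digesting the proof of the sharp thin-shell inequality}, arXiv:2607.23307.

\bibitem{EK11} R.~Eldan and B.~Klartag, \emph{Approximately Gaussian marginals and the hyperplane conjecture}, Contemp. Math. \textbf{545} (2011), 55--68.

\bibitem{GJL26} M.~Gao, Z.~Ji and C.~Liu, \emph{Optimal covariance inflation under Gaussian tilts}, arXiv:2609.08930.

\bibitem{Kl06} B.~Klartag, \emph{On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. \textbf{16} (2006), 1274--1290.

\bibitem{KL24} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, arXiv:2412.15044.

\bibitem{Ko59} S.~Kobayashi, \emph{Geometry of bounded domains}, Trans. Amer. Math. Soc. \textbf{92} (1959), 267--290.

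\bibitem{KV25} Y.~Kook and S.~S.~Vempala, \emph{Zeroth-order logconcave sampling}, arXiv:2507.18021.

\bibitem{Le26} B.~Letwin, \emph{The KLS constant is $O(\log^{1/4}n)$}, arXiv:2607.24164.

\end{thebibliography}

\end{document}
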